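# A short proof that equivalence of commutative grammars is coNEXP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase and Hofman proved that language equivalence for regular and context-free commutative grammars is coNEXP-complete. We give a short elementary proof. The lower bound is a direct reduction from Succinct 3SAT. It needs no hardness result for Presburger arithmetic, no theorem on the distribution of primes, and no bound on solutions of Diophantine systems. It also shows that universality is already coNEXP-hard. A short proof of the upper bound is included.

## 1. Introduction

A *commutative word* over a finite alphabet $\Sigma$ is a vector in $\mathbb N^\Sigma$. We identify each symbol with its unit vector. A *context-free commutative grammar* $G=(V,\Sigma,S,P)$ has nonterminals $V$, an axiom $S\in V$, and a finite set $P$ of productions $X\to u$, where $X\in V$ and $u\in\mathbb N^{V\cup\Sigma}$. Such a production replaces one copy of $X$ by $u$. The language $L(G)\subseteq\mathbb N^\Sigma$ consists of the words without nonterminals that can be derived from $S$. The grammar is *regular* if every right side contains at most one occurrence of a nonterminal.

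**Theorem.** *Deciding whether $L(G)=L(H)$ is coNEXP-complete under polynomial-time many-one reductions, both for regular and for context-free commutative grammars. The lower bound holds with productions written in unary, and already for universality: given a regular $G$, is $L(G)=\mathbb N^\Sigma$? The upper bound holds even with productions written in binary.*

### Previous results

Huynh [Huy85] showed that equivalence is $\Pi_2^{\mathrm P}$-hard and in coNEXP. Other routes to the upper bound are given by [Haa14, CH16, HKMMZ24]. Over a fixed alphabet, the problem is coNP-complete for regular grammars and $\Pi_2^{\mathrm P}$-complete for context-free grammars [Kop10, KT10].

Haase and Hofman [HH16] proved coNEXP-hardness. Theirs is the only earlier proof that I know. It has four stages.

1. It starts from the hardness of $\forall^*\exists^*$ Presburger arithmetic [Grä89, Haa14]. Those proofs use Ingham's theorem on primes between consecutive cubes.
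2. It represents integers as differences of letter counts, and simulates inequalities and Boolean connectives by grammars.
3. Since letters cannot be erased, it pads productions by an exponentially large constant. Bounds of Pottier and Domenjoud on linear Diophantine systems show that this padding suffices.
4. It makes the grammars regular, using further gadgets to enforce the padding.

### What is new

Two observations shorten the lower bound.

- **Consecutive integers can replace primes (Lemma 1).** We store a truth assignment by divisibility by $K+1,\dots,K+N$. The counterexample to equivalence supplies $K$ itself, so the reduction does not have to find it. A count of divisors shows that a suitable $K$ exists.
- **Bounded variables need neither signs nor padding (Lemma 3).** All auxiliary numbers in our reduction are at most the number $x$ under test. We start from $x$ copies of every letter and use one loop per variable to consume the surplus. This replaces stages 2–4 and yields a regular grammar directly.

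Hardness of universality is a by-product. Its complexity over unbounded alphabets is listed as open in [Kop10], and I have not found it settled elsewhere.

The remaining ideas are known. Accepting exactly the numbers that fail to encode a satisfying assignment goes back to Stockmeyer and Meyer [SM73]. Reading exponentially many bits from residues, using bitwise multiplication and circuits, follows [Grä89, Haa14]. The upper bound is a streamlined version of known arguments, credited in Section 3.

### Results used without proof

Apart from basic linear algebra and the conversion of regular expressions to automata, we use two textbook facts.

**Fact A** ([PY86]; [Pap94, Ch. 20]). *Succinct 3SAT is NEXP-hard.* An instance is a Boolean circuit that describes a 3-CNF formula $\varphi$ with variables numbered $1,\dots,2^n$. On input $c\in\{0,1\}^n$, the circuit outputs the three variable numbers and the three signs of clause $c$. The question is whether $\varphi$ is satisfiable. By repeating clauses and adding unused variables, we may assume $n\ge3$.

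**Fact B** ([GS78]). *Deciding whether a system of linear inequalities with binary integer coefficients has an integer solution is in NP.*

## 2. The lower bound

Fix an instance of Succinct 3SAT describing $\varphi$, and put
$$N=2^n,\qquad \ell=3n^2+2,\qquad M=2^{\ell-1}=2N^{3n}.$$
Since $n\ge 3$, we have $\ell\le N^2/2$.

### 2.1 Assignments as numbers

Given $x\in\mathbb N$, write $x=My+K$ with $0\le K<M$. Define an assignment $\alpha_x$ by
$$\alpha_x(i)=\text{true}\iff K+i \text{ divides } y\qquad(1\le i\le N).$$

**Lemma 1.** *Every assignment equals $\alpha_x$ for some $x\ge1$.*

*Proof.* The total number of divisors of the integers $1,\dots,M$ is
$$\sum_{d=1}^M\lfloor M/d\rfloor\le M(1+\log_2M)=M\ell\le MN^2/2 .$$
So fewer than $M/(2N)$ of these integers have more than $N^3$ divisors. Cut $(M/2,M]$ into $M/(2N)$ blocks of $N$ consecutive integers. In some block $K+1,\dots,K+N$, every member has at most $N^3$ divisors.

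Each member of this block is divisible by a prime power that is at least $N$. Otherwise, being larger than $M/2=N^{3n}$, it would have more than $3n$ distinct prime factors, and hence more than $2^{3n}=N^3$ divisors. This prime power divides no other member, because members differ by less than $N$. So no member divides the least common multiple of the others.

Given an assignment $\alpha$, let $y=\operatorname{lcm}\{K+i:\alpha(i)=\text{true}\}$, where $\operatorname{lcm}\emptyset=1$. Then $K+i$ divides $y$ exactly when $\alpha(i)$ is true. Take $x=My+K$. ∎

### 2.2 Detecting a false clause

A *system* is a finite conjunction of constraints on variables ranging over $\mathbb N$, with a distinguished variable $x$. There are two kinds of constraint:

- a *Boolean constraint* requires a tuple of $h\le3$ variables to lie in a given subset of $\{0,1\}^h$;
- $\mathrm{Step}(s,q,\mu,\rho,s')$ requires $\mu,\rho\in\{0,1\}$ and $s'=2s+\mu q+\rho$.

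A solution is *bounded* if no variable has a larger value than $x$.

**Lemma 2.** *One can construct in polynomial time a system that, for every $k\ge1$, has a bounded solution with $x=k$ if and only if $\alpha_k$ falsifies $\varphi$.*

*Proof.* Let $m$ and $r$ be $\ell$-bit numbers, represented by bit variables $\mu_1,\dots,\mu_\ell$ and $\rho_1,\dots,\rho_\ell$, most significant first. By Horner's rule, the equation $u=mq+r$ is expressed by
$$s_0=0,\qquad \mathrm{Step}(s_{j-1},q,\mu_j,\rho_j,s_j)\quad(1\le j\le\ell),$$
where $s_0,\dots,s_{\ell-1}$ are fresh variables and $s_\ell$ is the variable $u$. These constraints force $s_0\le s_1\le\dots\le s_\ell=u$.

In this way, express the four equations
$$x=m_0\,y+r_0,\qquad y=m_t\,q_t+r_t\quad(t=1,2,3).$$
Add $n$ bit variables for a clause number $c$, and let $i_1,i_2,i_3$ denote the variable numbers in clause $c$. From the given circuit, build a polynomial-size circuit that reads $c$ and the bits of all $m_t$ and $r_t$, and checks that:

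- **(a)** $r_t<m_t$ for $t=0,1,2,3$;
- **(b)** $m_0=M$, and $m_t=r_0+i_t$ for $t=1,2,3$;
- **(c)** for $t=1,2,3$, we have $r_t\neq0$ if the $t$-th literal of clause $c$ is positive, and $r_t=0$ if it is negative.

Add one variable and one Boolean constraint for each gate (of fan-in at most two), and require the output to be $1$.

In any solution, (a) and (b) say that $y$ and $K=r_0$ are the quotient and remainder of $x$ by $M$, and that $r_t=y\bmod(K+i_t)$ for $t=1,2,3$. Then (c) says that $\alpha_x$ falsifies clause $c$.

Conversely, suppose that $x\geq1$ and $\alpha_x$ falsifies clause $c$. The moduli $M$ and $K+i_t$ are less than $2M=2^\ell$, so carrying out the four divisions gives a solution. This solution is bounded: all bits are at most $1\le x$, the quotients satisfy $q_t\le y\le x$, and each $s_j$ is at most $x$ or $y$. ∎

### 2.3 From a system to a regular expression

For a regular expression $E$ over $\Sigma$, let $L(E)\subseteq\mathbb N^\Sigma$ be the set of letter-count vectors of the words it describes. Let $\mathbf 1$ be the all-ones vector.

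**Lemma 3.** *From a system one can construct in polynomial time a regular expression $E$ such that $k\mathbf 1\in L(E)$ if and only if the system has a bounded solution with $x=k$.*

*Proof.* Let $\Sigma$ have a separate letter for each argument position of each constraint. For each constraint there is a constant-size expression, over its own letters, whose count vectors are exactly the permitted tuples. For a Boolean constraint it is a finite union of words. For $\mathrm{Step}(s,q,\mu,\rho,s')$, with letters $a_1,\dots,a_5$ in that order, it is
$$(a_1a_5a_5)^*\;\bigl(a_2^*\cup a_3(a_2a_5)^*\bigr)\;(\varepsilon\cup a_4a_5).$$
Let $E_0$ be the concatenation of these expressions. For each variable $v$, let $w_v$ be the product of the letters of all positions where $v$ occurs. Put
$$E=E_0\prod_{v\ne x}w_v^{\,*}.$$

Then $k\mathbf 1\in L(E)$ if and only if $k\mathbf 1-\sum_v t_vw_v\in L(E_0)$ for some numbers $t_v\in\mathbb N$ with $t_x=0$. This vector has the entry $k-t_v$ at every position where $v$ occurs. Different constraints use disjoint letters, so the vector lies in $L(E_0)$ exactly when the values $v=k-t_v$ form a solution. The solutions of this form are exactly the bounded solutions with $x=k$. ∎

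### 2.4 The reduction

Apply Lemma 3 to the system of Lemma 2. Let $D$ be the product of all letters of $\Sigma$, and put
$$F=E\;\cup\;\varepsilon\;\cup\;D^*\bigcup_{a\in\Sigma}(\Sigma\setminus\{a\})^+ .$$
The last term describes exactly the vectors whose entries are not all equal. Hence
$$
\begin{aligned}
L(F)=\mathbb N^\Sigma
&\iff k\mathbf 1\in L(E)\text{ for all }k\ge1\\
&\iff \alpha_k\text{ falsifies }\varphi\text{ for all }k\ge1 &&\text{(Lemmas 2 and 3)}\\
&\iff \varphi\text{ is unsatisfiable} &&\text{(Lemma 1).}
\end{aligned}
$$

Convert $F$ and $\Sigma^*$ into nondeterministic automata and read these as regular grammars. A transition from $X$ to $Y$ on $a$ becomes $X\to aY$, and a final state $X$ gets the production $X\to\varepsilon$. This takes polynomial time. By Fact A, universality and equivalence are coNEXP-hard for regular commutative grammars, and therefore also for context-free ones.

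## 3. The upper bound

Let $G=(V,\Sigma,S,P)$ be context-free. Let $A$ be the integer matrix with rows indexed by $V\cup\Sigma$ that has a column $u-X$ for each production $X\to u$. A derivation from $S$ that uses each production $p$ exactly $y_p$ times ends in $S+Ay$. We regard vectors in $\mathbb N^\Sigma$ as having zero entries on $V$.

The *graph of* $y\in\mathbb N^P$ has vertex set $V$. It has an edge from $X$ to $Y$ whenever some production $X\to u$ in the support of $y$ has $Y$ in $u$. Call $y$ *connected* if the left side of every production in its support is reachable from $S$ in this graph. Connectedness depends only on the support.

The following Euler-type lemma is due to Esparza [Esp97]; see also [VSS05, Kop10].

**Lemma 4.** *A vector $w\in\mathbb N^\Sigma$ lies in $L(G)$ if and only if $w=S+Ay$ for some connected $y\in\mathbb N^P$.*

*Proof.* The production counts of a derivation of $w$ form such a $y$.

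Conversely, given $y$, take a longest derivation from $S$ that uses each production $p$ at most $y_p$ times. Let it end in $u$, and let $z\in\mathbb N^P$ count the unused productions, so that $u+Az=w$. It suffices to show that $z=0$.

Suppose not, and let $U$ be the set of left sides of productions in the support of $z$. A nonterminal $X\in U$ does not occur in $u$, since otherwise the derivation could be extended. It does not occur in $w$ either, so $(Az)_X=0$. As $z$ consumes $X$, it must also produce $X$. Thus, in the graph of $z$ restricted to $U$, every vertex has an incoming edge. Choose a strongly connected component $Z$ of this graph that no edge enters from outside. Every vertex of $Z$ then lies on a cycle.

Follow a path from $S$ to $Z$ in the graph of $y$, and let $X$ be its first vertex in $Z$. Either $X=S$, or the edge entering $X$ comes from a production $p$ with $y_p>0$ and, by the choice of $Z$, with $z_p=0$. In both cases $X$ occurs at some point of our derivation.

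At that point, insert the productions of a simple cycle through $X$ in the graph of $z$. They are distinct, and each has an unused copy. Together they replace $X$ by a word containing $X$, so all later steps still apply. This gives a longer derivation, a contradiction. ∎

The next lemma applies the Carathéodory-type argument of [Huy85, Kop10] directly to production counts. Its statement also follows from the quantifier elimination of [HKMMZ24].

**Lemma 5.** *One can compute in time $2^{\mathrm{poly}(|G|)}$ a Boolean combination of linear inequalities and congruences that defines $L(G)$ within $\mathbb N^\Sigma$.*

*Proof.* Let $a\ge1$ be the least positive integer bounding the absolute values of the entries of $A$. Then $\Delta=|P|!\,a^{|P|}$ bounds the absolute values of all subdeterminants of $A$, and has polynomially many bits.

For $b\in\{0,\dots,\Delta+1\}^P$, let $A_b$ consist of the columns $p$ of $A$ with $b_p=\Delta+1$. Call $b$ a *base* if $b$ is connected and the columns of $A_b$ are linearly independent. We claim that $w\in L(G)$ if and only if, for some base $b$,
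$$w-S-Ab=A_b\lambda\quad\text{for a vector $\lambda$ of natural numbers.}\tag{1}$$

If (1) holds, add $\lambda$ to the corresponding entries of $b$. This does not change the support, so $w\in L(G)$ by Lemma 4.

Conversely, let $w\in L(G)$, and take the lexicographically least connected $y$ with $w=S+Ay$. Suppose that the columns $p$ with $y_p>\Delta$ are dependent. Cramer's rule then gives a nonzero integer vector $z$, supported on these columns, with $Az=0$ and all $|z_p|\le\Delta$. Both $y+z$ and $y-z$ are nonnegative solutions with the same support as $y$. One of them is lexicographically smaller than $y$, a contradiction. So $b_p=\min(y_p,\Delta+1)$ defines a base, and $y-b$ supplies $\lambda$. This proves the claim.

For each base $b$, Gaussian elimination gives in polynomial time an integer matrix $Q$ and an integer $d\ge1$ with $QA_b=dI$. Write $v=w-S-Ab$. The only candidate for $\lambda$ is $Qv/d$, so (1) is equivalent to
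$$A_bQv=dv,\qquad Qv\ge0,\qquad Qv\equiv0\pmod d .$$
If $A_b$ has no columns, this reads $v=0$. Take the disjunction over all bases, found by testing the $(\Delta+2)^{|P|}$ candidates. ∎

To certify $L(G)\ne L(H)$, compute the formulas of Lemma 5 for both grammars, writing each equation as two inequalities. Guess a truth value for each inequality, and a residue $r\in\{0,\dots,d-1\}$ of $f(w)$ for each congruence $f(w)\equiv0\pmod d$. Check that these guesses make exactly one of the two formulas true.

It remains to check that some $w\in\mathbb N^\Sigma$ agrees with the guesses. Over the integers, a negated inequality is again an inequality. A guessed residue is an equation $f(w)=dk+r$ with a fresh integer variable $k$. We therefore have a system of linear inequalities of exponential size, whose solvability can be verified in nondeterministic exponential time by Fact B.

Thus inequivalence is in NEXP. Together with Section 2, this proves the Theorem. ∎
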